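\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\title{Poincar\'e duality for boundary actions of hyperbolic groups by rescaling the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\bbG}{\partial^{2}\Gamma}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\dR}{[\hat d_{\R}]}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Emerson proved that $C(\bG)\rtimes\Gamma$ satisfies Poincar\'e duality in $K$-theory when $\Gamma$ is a torsion-free hyperbolic group whose boundary has a self-map without fixed points. We give a direct proof for the same fundamental classes. Rescaling time along the geodesic flow deforms the extension which computes their product into the Wiener--Hopf extension. The proof uses neither the Baum--Connes conjecture nor equivariant $KK$-theory, and it applies to every hyperbolic group.
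\end{abstract}

\maketitle

\section{Introduction}

The $K$-theory and $K$-homology of a closed spin$^{c}$ manifold are put in duality by two classes, coming from the Dirac operator and from the normal bundle of the diagonal. Connes \cite{Co} took the equations relating these classes as the definition of Poincar\'e duality for a $C^{*}$-algebra, and Kaminker and Putnam \cite{KP} found a duality of this kind between Cuntz--Krieger algebras.

Let $\Gamma$ be a hyperbolic group and $A=C(\bG)\rtimes\Gamma$. Emerson \cite{Em} built a $K$-homology class $\Delta$ of $A\otimes A^{\rm op}$ from the left and right translations of $\Gamma$, and a $K$-theory class $\hD$ from Gromov's geodesic flow. His main theorem \cite[Theorem 41]{Em} says that they form a Poincar\'e duality pair if $\Gamma$ is torsion-free and $\bG$ has a continuous self-map without fixed points. Emerson and Nica \cite{EN} later remarked that the second hypothesis is probably an artifact of the proof.

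That proof lifts the product of $\hD$ and $\Delta$ to the equivariant group $RKK_{\Gamma}(\bG;\C,\C)$. It then appeals to Tu's theorem on the Baum--Connes conjecture for amenable groupoids, which allows one to work over the Rips complex. There one constructs an equivariant dilation, computes a second Kasparov product by means of connections, and deforms the result to the identity. The separate treatment of the free group in \cite{Em2} also passes through the $\gamma$-element.

We replace all of these steps by one norm estimate and one homotopy of extensions. Over a boundary point $a$, the product is described by convolution operators on a ray of the flow ending at $a$. The difficulty is that there is no invariant choice of this ray. However, two rays ending at $a$ are eventually close and are traversed at nearly the same speed. If the convolution kernel is stretched by a large factor $T$, the two rays therefore give operators which are close in norm. At $T=\infty$ only the classical Wiener--Hopf extension remains, and its index is $1$. Since different rays give nearly the same operator, local choices can be patched by a partition of unity, so no fixed-point-free map is needed. Torsion plays no role.

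The classes $\Delta$ and $\hD$, the two reductions of Section 5, and the idea of comparing the product with an operator on a half-line are Emerson's. We reprove what we use of his work. A comparison with the Toeplitz extension already occurs in \cite{KP}. Averaging along long rays is the familiar way to prove that the boundary action is amenable (\cite{Ad}, and Germain's appendix to \cite{AR}), and for trees our deformation is close in spirit to that of Julg and Valette \cite{JV}. Besides basic $KK$-theory and hyperbolic geometry, we quote only what is needed to define the two classes: the amenability of the boundary action and the existence of the flow.

Sections 2 and 3 fix conventions. Section 4 defines the classes and states the theorem. Section 5 expresses their product by an extension, Section 6 describes this extension in terms of rays, and Section 7 contains the estimate and the homotopy.

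\section{KK-theoretic background}

For a Hilbert module $\cE$ we write $B(\cE)$ and $K(\cE)$ for the adjointable and the compact operators, and $\pi\colon B(\cE)\to Q(\cE)=B(\cE)/K(\cE)$ for the quotient map. Let $D$ and $D'$ be separable nuclear $C^{*}$-algebras and $\cE$ a countably generated Hilbert $D'$-module. An \emph{extension}, that is, a homomorphism $\tau\colon D\to Q(\cE)$, has a class $[\tau]\in KK^{1}(D,D')$, obtained by dilating a completely positive lift (see \cite{Ka} or \cite[\S\S15, 17]{Bl}). The class is invariant under unitary conjugation, natural in $D$ and $D'$, and compatible with tensoring by a nuclear algebra. In particular, an extension on a Hilbert $C([0,1],D')$-module has the same class at the two ends of the interval.

Let $C^{*}(\R)$ act on $L^{2}(\R)$ by convolution. Let $\chi$ be the projection onto $L=L^{2}(-\infty,0)$, and put $W(\varphi)=\chi\varphi\chi\in B(L)$. We use the classical facts about these Wiener--Hopf operators, which the Fourier and Cayley transforms reduce to those about Toeplitz operators \cite[Chapter 7]{Do}. They generate the $C^{*}$-algebra
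\[
\cW=W(C^{*}(\R))+K(L),
\]
and $\omega=\pi\circ W$ is an extension whose class generates $KK^{1}(C^{*}(\R),\C)\cong\Z$. We denote by $\dR$ the generator of $KK^{-1}(\C,C^{*}(\R))\cong\Z$ for which
\begin{equation}\label{eq:index}
\dR\otimes_{C^{*}(\R)}[\omega]=1 .
\end{equation}
This is the class of the Dirac operator, with the sign used in \cite{Em}. The reflection $t\mapsto-t$ takes it to its negative.

For $T\ge1$ let $\delta_{T}$ be the unitary $(\delta_{T}\xi)(t)=T^{-1/2}\xi(t/T)$ of $L$. If $\varphi\in L^{1}(\R)$, then $\delta_{T}W(\varphi)\delta_{T}^{*}=W(\varphi_{T})$, where $\varphi_{T}(t)=T^{-1}\varphi(t/T)$. Hence $T\mapsto\delta_{T}S\delta_{T}^{*}$ is a norm-continuous path in $\cW$ for every $S\in\cW$.

\section{The Equations of Poincar\'e Duality}

We write $\sigma$ for the flip of two tensor factors.

\begin{defn}\label{def:pd}
Let $A$ be separable, unital and nuclear. Two classes $\hD\in KK^{-1}(\C,A\otimes A^{\rm op})$ and $\Delta\in KK^{1}(A\otimes A^{\rm op},\C)$ form a \emph{Poincar\'e duality pair} if
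\begin{align}
(\hD\otimes1_{A})\otimes_{A\otimes A^{\rm op}\otimes A}(1_{A}\otimes\sigma^{*}\Delta)&=1_{A},\label{eq:pd1}\\
(\sigma_{*}\hD\otimes1_{A^{\rm op}})\otimes_{A^{\rm op}\otimes A\otimes A^{\rm op}}(1_{A^{\rm op}}\otimes\Delta)&=-1_{A^{\rm op}}.\label{eq:pd2}
\end{align}
If such a pair exists, $A$ is a \emph{Poincar\'e duality algebra}.
\end{defn}

These are the equations $\hD\otimes_{A^{\rm op}}\Delta=1$ and $\hD\otimes_{A}\Delta=-1$ of \cite{Em}, written out in full.

\section{The Main Theorem}

Let $\Gamma$ be a hyperbolic group and $A=C(\bG)\rtimes\Gamma$. We assume that $\Gamma$ is infinite, since otherwise $A=0$. The action on $\bG$ is amenable \cite{Ad,AR}, so $A$ is nuclear and the full and reduced crossed products below coincide. We identify $A$ with $A^{\rm op}$ by $f\mapsto f$, $\gamma\mapsto\gamma^{-1}$. Fix a metric $\dist$ on the compactification $\bar\Gamma=\Gamma\cup\bG$.

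\begin{lemma}\label{lem:conv}
Suppose that $x_{n}\in\Gamma$ converge to $x_{\infty}\in\bG$.
\begin{enumerate}
\item For every $\gamma\in\Gamma$ we have $x_{n}\gamma\to x_{\infty}$.
\item If $b_{n}\to b$ in $\bG$ and $b\ne x_{\infty}$, then $\dist(x_{n}^{-1}b_{n},x_{n}^{-1})\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two sequences whose Gromov product tends to infinity approach each other in $\bar\Gamma$ (see \cite{GH}). For (1), note that $(x_{n}\mid x_{n}\gamma)\ge|x_{n}|-|\gamma|$. For (2), the product $(x_{n}^{-1}b_{n}\mid x_{n}^{-1})$ equals $|x_{n}|-(b_{n}\mid x_{n})$ up to a bounded error, and $(b_{n}\mid x_{n})$ is bounded.
\end{proof}

On $l^{2}\Gamma$ consider the unitaries $u_{\gamma}e_{x}=e_{\gamma x}$, $\rho_{\gamma}e_{x}=e_{x\gamma^{-1}}$ and $Ie_{x}=e_{x^{-1}}$. For $f\in C(\bG)$, let $\tilde f\in C(\bar\Gamma)$ be any extension, acting by multiplication. Then $\lambda(f)=\pi(\tilde f)$ and $\lambda(\gamma)=\pi(u_{\gamma})$ define a homomorphism $\lambda\colon A\to Q(l^{2}\Gamma)$. Let $\rho$ be its conjugate by $I$. By Lemma \ref{lem:conv}(1) the commutators $[\tilde f,\rho_{\gamma}]$ are compact, and hence so are the commutators $[I\tilde fI,u_{\gamma}]$. Thus $\lambda$ and $\rho$ commute.

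\begin{defn}\label{def:delta}
$\Delta\in KK^{1}(A\otimes A,\C)$ is the class of the extension $d_{1}\otimes d_{2}\mapsto\lambda(d_{1})\rho(d_{2})$.
\end{defn}

We turn to the dual class. Let $\bbG$ be the space of ordered pairs of distinct boundary points, and let $Y=\bbG\times\R$. For $r=(z,s)\in Y$ write $z=(r_{-},r_{+})$, $\theta(r)=s$ and $g_{t}r=(z,s+t)$. Throughout, $z,z',z_{n}$ denote the pairs of endpoints of $r,r',r_{n}$.

\begin{defn}\label{def:flow}
A \emph{flow space} for $\Gamma$ is the space $Y$ together with a proper cocompact action of $\Gamma$ such that:
\begin{enumerate}
\item the action commutes with $g_{t}$ and covers the diagonal action on $\bbG$;
\item if $t_{n}\to\pm\infty$ and $x_{n}^{-1}g_{t_{n}}r$ stays in a compact set, then $x_{n}\to r_{\pm}$.
\end{enumerate}
\end{defn}

Every hyperbolic group has a flow space, namely Gromov's geodesic flow (\cite[8.3.C]{Gr}; see \cite{Ch,Ma,Mi}), which is the space $G\Gamma$ used in \cite{Em}. Indeed, $G\Gamma$ is a principal $\R$-bundle over $\bbG$, hence a trivial one, and (2) says that its flow lines converge to their endpoints.

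Fix a flow space. Since the two actions commute, the formula
\[
\kappa_{\gamma}(z)=\theta(r)-\theta(\gamma^{-1}r)
\]
defines a continuous function on $\bbG$ for each $\gamma\in\Gamma$. Choose a nonnegative $c\in C_{c}(Y)$ with $\sum_{x\in\Gamma}c(x^{-1}r)^{2}=1$ for all $r$, and let $\Omega$ be its support. We say that $x\in\Gamma$ \emph{marks $r$ at time $t$} if $x^{-1}g_{t}r\in\Omega$. By properness the sets
\[
F_{\ell}=\{\gamma\in\Gamma:\gamma\Omega\cap g_{[-\ell,\ell]}\Omega\ne\emptyset\}
\]
are finite, and the following hold.
\begin{enumerate}
\item[(M1)] At any given time, $r$ is marked by at least one and at most $N=|F_{0}|$ elements.
\item[(M2)] If $x$ and $y$ mark $r$ at times at most $\ell$ apart, then $x^{-1}y\in F_{\ell}$.
\item[(M3)] If $r_{n}$ stays in a compact set and $x_{n}$ marks $r_{n}$ at time $t_{n}$, then $|x_{n}|\to\infty$ if and only if $|t_{n}|\to\infty$.
\end{enumerate}

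Let $B=C_{0}(\bbG)\rtimes\Gamma$, and write $\gamma(\xi)=\xi\circ\gamma^{-1}$ for $\xi\in C_{c}(Y)$. Let $E$ be the Hilbert $B$-module obtained by completing $C_{c}(Y)$, with the operations
\begin{gather*}
(\xi\cdot F)(r)=\xi(r)F(z)\quad(F\in C_{0}(\bbG)),\qquad \xi\cdot\gamma=\gamma^{-1}(\xi),\\
\langle\xi,\eta\rangle(z,\gamma)=\int_{\R}\overline{\xi(z,s)}\,\gamma(\eta)(z,s)\,ds .
\end{gather*}
The unitaries $\xi\mapsto\xi\circ g_{-t}$ give an action of $C^{*}(\R)$ on $E$.

We shall need this action in matrix form. Put $\cK=K(L^{2}(\R))$, and for $r\in Y$ define $v(r)\in B(L^{2}(\R))$ by
\[
(v(r)\xi)(s)=c(z,s)\,\xi(s-\theta(r)).
\]
Then $v$ is $*$-strongly continuous, and $v(r)^{*}v(r)$ is multiplication by $t\mapsto c(g_{t}r)^{2}$.

\begin{lemma}\label{lem:nu}
The algebra $C^{*}(\R)$ acts on $E$ by compact operators. The resulting class $[E]\in KK(C^{*}(\R),B)$ is that of a homomorphism $\nu\colon C^{*}(\R)\to B\otimes\cK$ such that, for continuous $\varphi$ supported in $[-\ell,\ell]$,
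\[
\nu(\varphi)=\sum_{\gamma\in F_{\ell}}\nu_{\gamma}\,\gamma,\qquad
\nu_{\gamma}(z)=v(r)\,\varphi\,v(\gamma^{-1}r)^{*},\qquad \nu_{\gamma}\in C_{c}(\bbG,\cK).
\]
\end{lemma}

\begin{proof}
The operator $v(r)\varphi v(\gamma^{-1}r)^{*}$ has the integral kernel
\[
c(z,s)\,\varphi(s-s'-\kappa_{\gamma}(z))\,c(\gamma^{-1}z,s').
\]
This is continuous and compactly supported in $(z,s,s')$, and by (M2) it vanishes unless $\gamma\in F_{\ell}$. So the sum in the statement lies in $B\otimes\cK$.

Regard functions $\zeta\in C_{c}(Y)$ also as elements of $C_{0}(\bbG)\otimes L^{2}(\R)$. As such they generate the Hilbert module $B\otimes L^{2}(\R)$. Define $J\colon E\to B\otimes L^{2}(\R)$ on $C_{c}(Y)$ by the finite sum $J\xi=\sum_{\gamma}(c\,\gamma(\xi))\,\gamma$. Comparing inner products gives the adjoint $J^{*}(\zeta\gamma)=\gamma^{-1}(c\zeta)$, so that $J^{*}J\xi=\sum_{\gamma}\gamma^{-1}(c^{2})\xi=\xi$. Thus $J$ extends to an adjointable isometry. Put $\nu(\varphi)=J\varphi J^{*}$. Then
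\[
\nu(\varphi)\zeta=\sum_{\gamma}\bigl(c\,\gamma(\varphi\cdot(c\zeta))\bigr)\gamma=\Bigl(\sum_{\gamma}\nu_{\gamma}\gamma\Bigr)\zeta
\]
by the formula for the kernel. Hence $\nu(\varphi)$ and $\varphi=J^{*}\nu(\varphi)J$ are compact, and $[E]=[\nu]$.
\end{proof}

\begin{defn}\label{def:dual}
Let $i\colon B\to A\otimes A$ be given by $i(F\gamma)=F\,(\gamma\otimes\gamma)$, where $F$ is extended by zero to $\bG\times\bG$. Put
\[
\hD=i_{*}\bigl(\dR\otimes_{C^{*}(\R)}[E]\bigr)\in KK^{-1}(\C,A\otimes A).
\]
\end{defn}

Under our identification of $A$ with $A^{\rm op}$, the classes $\Delta$ and $\hD$ are those of \cite[Definitions 23 and 40]{Em}. The following statement therefore contains \cite[Theorem 41]{Em}.

\begin{thm}\label{thm:main}
For every hyperbolic group $\Gamma$ and every flow space for $\Gamma$, the classes $\hD$ and $\Delta$ form a Poincar\'e duality pair. In particular, $C(\bG)\rtimes\Gamma$ is a Poincar\'e duality algebra.
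\end{thm}

\section{Two Reductions}

Denote the left side of \eqref{eq:pd1} by $\gamma_{A}\in KK(A,A)$.

\begin{lemma}\label{lem:flip}
To prove Theorem \ref{thm:main}, it is enough to show that $\gamma_{A}=1_{A}$ for every flow space.
\end{lemma}

\begin{proof}
Conjugation by $I$ exchanges $\lambda$ and $\rho$, so $\sigma^{*}\Delta=\Delta$. Transporting the action of $\Gamma$ along the map $((a,b),s)\mapsto((b,a),-s)$ produces a second flow space. Its module is $E$, with the action of $\R$ reflected and the $B$-structure twisted by the flip of $\bbG$. Its dual class is therefore $-\sigma_{*}\hD$. So \eqref{eq:pd1} for the second flow space is \eqref{eq:pd2} for the first.
\end{proof}

Put $\cH=l^{2}\Gamma\otimes L^{2}(\R)$ and $\cE=A\otimes\cH$. Define $\alpha\colon A\to B(\cE)$ by $\alpha(f)=f\otimes1$ and $\alpha(\gamma)=\gamma\otimes u_{\gamma}$.

\begin{note}\label{note:fam}
A bounded $*$-strongly continuous family $R(a)\in B(\cH)$, $a\in\bG$, is an operator on $C(\bG)\otimes\cH$, and so induces an operator on $\cE$. This operator commutes with $\alpha(f)$, and its conjugate by $\alpha(\gamma)$ is the family $u_{\gamma}R(\gamma^{-1}a)u_{\gamma}^{*}$. It is compact if $R$ is a norm-continuous family of compact operators.

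We view operators on $\cH$ as $\Gamma\times\Gamma$ matrices over $B(L^{2}(\R))$. Suppose that the $(x,x\gamma)$ entries of a family vanish for $\gamma$ outside a finite set, are norm-continuous with values in $\cK$, and tend to zero as $|x|\to\infty$, locally uniformly in the parameter. Then the family is a locally uniform limit of its finite truncations, so it is norm-continuous with values in $K(\cH)$.
\end{note}

For $F\in C_{0}(\bbG,\cK)$, let $\tilde F\in C(\bG\times\bar\Gamma,\cK)$ denote an extension of $F$. It vanishes on the diagonal of $\bG\times\bG$, so Lemma \ref{lem:conv}(2) gives
\begin{equation}\label{eq:vanish}
\tilde F(x_{n}^{-1}a_{n},x_{n}^{-1})\to0\qquad\text{if } a_{n}\to a\text{ and }x_{n}\to x_{\infty}\in\bG\setminus\{a\}.
\end{equation}
For $\varphi$ as in Lemma \ref{lem:nu}, let $R_{\varphi}(a)$ be the matrix whose $(x,x\gamma)$ entry is $\tilde\nu_{\gamma}(x^{-1}a,x^{-1})$ if $\gamma\in F_{\ell}$, and zero otherwise.

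\begin{prop}\label{prop:untwist}
There is a homomorphism $\beta\colon C^{*}(\R)\to Q(\cE)$ which commutes with $\pi\alpha(A)$ and satisfies $\beta(\varphi)=\pi(R_{\varphi})$ for $\varphi\in C_{c}(\R)$. The extension $\tau(\varphi\otimes d)=\beta(\varphi)\,\pi\alpha(d)$ of $C^{*}(\R)\otimes A$ satisfies
\[
\gamma_{A}=\dR\otimes_{C^{*}(\R)}[\tau].
\]
\end{prop}

\begin{proof}
Let $\iota\colon B\otimes\cK\otimes A\to Q(\cE)$ be the pull-back along $i$ of
\[
d_{1}\otimes d_{2}\otimes k\otimes d_{3}\mapsto d_{1}\otimes\rho(d_{2})\lambda(d_{3})\otimes k .
\]
By Lemma \ref{lem:nu} and naturality, $\gamma_{A}=\dR\otimes_{C^{*}(\R)}[\iota\circ(\nu\otimes\mathrm{id}_{A})]$.

Replace $\iota$ by its conjugate under the unitary $d\otimes e_{x}\otimes\xi\mapsto xd\otimes e_{x}\otimes\xi$ of $\cE$. This conjugation takes $\gamma\otimes\rho_{\gamma}$ to $1\otimes\rho_{\gamma}$, takes $1\otimes u_{\gamma}$ to $\alpha(\gamma)$, and fixes $1\otimes\tilde f$. Before conjugation, $F\in C_{0}(\bbG,\cK)$ is represented by the diagonal family with entries $\tilde F(a,x^{-1})$. Afterwards it is represented by the diagonal family $D_{F}$ with entries $\tilde F(x^{-1}a,x^{-1})$. Thus
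\[
\iota(F\gamma\otimes1)=\pi(D_{F}\rho_{\gamma}),\qquad
\iota(\gamma F\otimes f\gamma')=\pi\bigl(\rho_{\gamma}D_{F}\,\tilde f\,\alpha(\gamma')\bigr).
\]

The diagonal family $D_{F}(\tilde f-\alpha(f))$ has entries
\[
\tilde F(x^{-1}a,x^{-1})\,\bigl(\tilde f(x)-f(a)\bigr).
\]
These tend to zero as $|x|\to\infty$, uniformly in $a$. Indeed, let $a_{n}\to a$ and $x_{n}\to x_{\infty}\in\bG$. If $x_{\infty}=a$, the second factor tends to zero, and otherwise the first does, by \eqref{eq:vanish}. So this family is compact, and we obtain $\iota(b\otimes d)=\iota(b\otimes1)\,\pi\alpha(d)$ for all $b\in B\otimes\cK$ and $d\in A$. Taking adjoints shows that the two factors commute. Now put $\beta(\varphi)=\iota(\nu(\varphi)\otimes1)$.
\end{proof}

In view of \eqref{eq:index}, it remains to prove that $[\tau]=[\omega]\otimes1_{A}$.

\section{Description of $\beta$ by Rays}

We first check that the convergence in Definition \ref{def:flow}(2) is locally uniform in $r$.

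\begin{lemma}\label{lem:ends}
Suppose that $r_{n}\to r$ in $Y$, that $x_{n}$ marks $r_{n}$ at time $t_{n}$, and that $x_{n}\to x_{\infty}\in\bG$. If all $t_{n}\le0$, then $x_{\infty}=r_{-}$. If all $t_{n}\ge0$, then $x_{\infty}=r_{+}$.
\end{lemma}

\begin{proof}
Take a real $f\in C(\bar\Gamma)$ with $f(r_{-})=0$ and $f(r_{+})=1$. Define a continuous function on $Y$ by $\hat f(r')=\sum_{x}c(x^{-1}r')^{2}f(x)$. Whatever the signs of the $t_{n}$, we have
\begin{equation}\label{eq:two}
x_{\infty}\in\{r_{-},r_{+}\}\qquad\text{and}\qquad\hat f(g_{t_{n}}r_{n})\to f(x_{\infty}).
\end{equation}
If the first assertion failed, the two coordinates of $x_{n}^{-1}z_{n}$ would approach each other by Lemma \ref{lem:conv}(2), whereas $x_{n}^{-1}z_{n}$ lies in the compact image of $\Omega$ in $\bbG$. The second follows from Lemma \ref{lem:conv}(1), since $\hat f(g_{t_{n}}r_{n})$ is an average of values of $f$ on $x_{n}F_{0}$.

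Suppose that $t_{n}\le0$, so that $t_{n}\to-\infty$, and that $x_{\infty}=r_{+}$. Then $\hat f(g_{t_{n}}r_{n})\to1$. By Definition \ref{def:flow}(2), $\hat f(g_{t}r)\to0$ as $t\to-\infty$. Hence $\hat f(g_{s_{n}}r_{n})\to0$ if $s_{n}\to-\infty$ slowly enough. The intermediate value theorem gives $t_{n}'\to-\infty$ with $\hat f(g_{t'_{n}}r_{n})=1/2$ for large $n$. This contradicts \eqref{eq:two}, applied to a convergent subsequence of elements marking $r_{n}$ at time $t'_{n}$. The case $t_{n}\ge0$ is symmetric.
\end{proof}

\begin{defn}
For $r\in Y$ define $V_{r}\colon L\to\cH$ by $V_{r}\xi=\sum_{x}e_{x}\otimes v(x^{-1}r)\xi$.
\end{defn}

The normalization of $c$ makes $V_{r}$ an isometry. It depends $*$-strongly continuously on $r$, takes nonnegative functions to nonnegative functions, and satisfies
\begin{equation}\label{eq:equiv}
u_{\gamma}V_{r}=V_{\gamma r}.
\end{equation}

Choose distinct points $b_{1},b_{2}\in\bG$ and a partition of unity $m_{1},m_{2}$ on $\bG$ such that $m_{j}$ vanishes near $b_{j}$. For $a$ in the support of $m_{j}$, let $r_{j}(a)=((a,b_{j}),0)\in Y$. Define a contractive $*$-preserving linear map $\Phi\colon\cW\to B(\cE)$ by
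\[
\Phi(S)(a)=\sum_{j=1,2}m_{j}(a)\,V_{r_{j}(a)}\,S\,V_{r_{j}(a)}^{*}.
\]

\begin{prop}\label{prop:lift}
For $\varphi\in C^{*}(\R)$ and $k\in K(L)$ we have $\pi\Phi(W(\varphi)+k)=\beta(\varphi)$. In particular, $\pi\Phi$ is a homomorphism commuting with $\pi\alpha(A)$.
\end{prop}

\begin{proof}
The family $\Phi(k)$ is norm-continuous and compact. So it suffices to show, for continuous $\varphi$ supported in $[-\ell,\ell]$, that
\[
r\mapsto V_{r}W(\varphi)V_{r}^{*}-R_{\varphi}(r_{-})
\]
is norm-continuous with values in $K(\cH)$. We apply Note \ref{note:fam}. By (M2) the $(x,x\gamma)$ entry vanishes unless $\gamma\in F_{\ell}$, and then it is
\begin{equation}\label{eq:entry}
v(x^{-1}r)\,\chi\varphi\chi\,v(\gamma^{-1}x^{-1}r)^{*}-\tilde\nu_{\gamma}(x^{-1}r_{-},x^{-1}).
\end{equation}
Locally in $r$, we may replace $\chi\varphi\chi$ here by its compression to a bounded interval, which is compact. So \eqref{eq:entry} is norm-continuous with values in $\cK$. It remains to show that it tends to zero along any sequences $r_{n}\to r$ and $x_{n}\to x_{\infty}\in\bG$. Write $z_{n}=(a_{n},b_{n})$.

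Suppose that $x_{\infty}\ne r_{-}$. By Lemma \ref{lem:ends}, for large $n$ the element $x_{n}$ marks $r_{n}$ at no time $t\le0$, so $v(x_{n}^{-1}r_{n})\chi=0$. The second term tends to zero by \eqref{eq:vanish}.

Suppose that $x_{\infty}=r_{-}$. By Lemma \ref{lem:ends}, for large $n$ neither $x_{n}$ nor $x_{n}\gamma$ marks $r_{n}$ at a time $t\ge0$. Both projections $\chi$ can then be omitted, and \eqref{eq:entry} becomes
\[
\tilde\nu_{\gamma}(x_{n}^{-1}a_{n},x_{n}^{-1}b_{n})-\tilde\nu_{\gamma}(x_{n}^{-1}a_{n},x_{n}^{-1}).
\]
This tends to zero by Lemma \ref{lem:conv}(2), because $b_{n}\to r_{+}\ne x_{\infty}$.
\end{proof}

\section{Proof that $\gamma_{A}=1_{A}$}

Put $V_{r,T}=V_{r}\delta_{T}$. The next proposition says that for large $T$ this isometry essentially depends only on the endpoint $r_{-}$.

\begin{prop}\label{prop:key}
Let $M\subset Y$ be compact, $S\in\cW$ and $\xi\in L$. As $T\to\infty$,
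\[
\|V_{r,T}SV_{r,T}^{*}-V_{r',T}SV_{r',T}^{*}\|\to0\qquad\text{and}\qquad\|V_{r,T}\xi-V_{r',T}\xi\|\to0,
\]
uniformly over the pairs $r,r'\in M$ with $r_{-}=r'_{-}$.
\end{prop}

\begin{proof}
The second assertion follows from the first. By linearity we may assume that $\xi$ is a nonnegative unit vector. Taking for $S$ the projection onto $\C\xi$ gives $|\langle V_{r,T}\xi,V_{r',T}\xi\rangle|\to1$, and this inner product is nonnegative.

The operators $S$ satisfying the first assertion form a $C^{*}$-algebra. So we may take $S=W(\varphi)$, with $\varphi$ Lipschitz and supported in $[-\ell,\ell]$. Identify $\cH$ with $L^{2}(\Gamma\times\R)$, and for $p=(x,s)$ put
\[
h_{r}(p)=s-\theta(x^{-1}r),\qquad
w_{r}(p)=\begin{cases}c(x^{-1}z,s)&\text{if }h_{r}(p)\le0,\\0&\text{otherwise.}\end{cases}
\]
Then $V_{r,T}SV_{r,T}^{*}$ has the integral kernel
\[
k_{r}(p,q)=\frac1T\,w_{r}(p)\,\varphi\Bigl(\frac{h_{r}(p)-h_{r}(q)}{T}\Bigr)\,w_{r}(q).
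\]
We have $0\le w_{r}\le1$, and if $w_{r}(p)\ne0$ then $x$ marks $r$ at time $h_{r}(p)\le0$. By (M1), each row and each column of $k_{r}$ is therefore supported in a set of measure at most $2N\ell T$.

Let $\varepsilon>0$. We claim that there is $t_{0}>0$, independent of the pair $r,r'$, such that whenever $x$ marks $r$ at a time $t\le-t_{0}$,
\begin{align}
|w_{r}(x,s)-w_{r'}(x,s)|&\le\varepsilon\qquad(s\in\R),\label{eq:w}\\
|\kappa_{\gamma}(x^{-1}z)-\kappa_{\gamma}(x^{-1}z')|&\le\varepsilon\qquad(\gamma\in F_{1}).\label{eq:kappa}
\end{align}
Otherwise there are counterexamples $r_{n},r'_{n},x_{n}$ with $t_{n}\to-\infty$, and we may assume that $r_{n}\to r$, $r'_{n}\to r'$ and $x_{n}\to x_{\infty}\in\bG$. By Lemma \ref{lem:ends}, $x_{\infty}=r_{-}=r'_{-}$, which differs from $r_{+}$ and from $r'_{+}$. By the same lemma, for large $n$ the element $x_{n}$ marks neither $r_{n}$ nor $r'_{n}$ at a positive time. The two terms in \eqref{eq:w} are then $c(x_{n}^{-1}z_{n},s)$ and $c(x_{n}^{-1}z'_{n},s)$. Now $x_{n}^{-1}z_{n}$ and $x_{n}^{-1}z'_{n}$ have the same first coordinate, and their second coordinates both approach $x_{n}^{-1}$, by Lemma \ref{lem:conv}(2). Since $x_{n}^{-1}z_{n}$ stays in a compact subset of $\bbG$, along a subsequence both pairs converge to the same point of $\bbG$. As $\kappa_{\gamma}$ is continuous and $c\in C_{c}(Y)$, both inequalities eventually hold along this subsequence. This contradiction proves the claim.

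Let $\Lambda\subset\Gamma$ be the finite set of elements marking some point of $M$ at a time in $[-t_{0},0]$. Consider $p=(x,s)$ and $q=(y,s')$ with $x,y\notin\Lambda$ and $k_{r}(p,q)\ne0$. Then $x$ and $y$ mark $r$ at times which are less than $-t_{0}$ and at most $\ell T$ apart. Divide the interval between these times into $n\le\ell T+1$ steps of length at most $1$. Choose elements $x=x_{0},x_{1},\dots,x_{n}=y$ marking $r$ at the points of division. By (M2), $\gamma_{j}=x_{j}^{-1}x_{j+1}$ lies in $F_{1}$. Telescoping gives
\[
h_{r}(p)-h_{r}(q)=s-s'-\sum_{j=0}^{n-1}\kappa_{\gamma_{j}}(x_{j}^{-1}z),
\]
and the same identity holds for $r'$ and $z'$, with the same $x_{j}$. By \eqref{eq:kappa}, the arguments of $\varphi$ in $k_{r}(p,q)$ and $k_{r'}(p,q)$ differ by at most $n\varepsilon/T\le(\ell+1)\varepsilon$. Together with \eqref{eq:w}, this yields
\[
|k_{r}(p,q)-k_{r'}(p,q)|\le\frac{C\varepsilon}{T},\qquad C=2\|\varphi\|_{\infty}+(\ell+1)\operatorname{Lip}(\varphi).
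\]
By symmetry the same bound holds if $k_{r'}(p,q)\ne0$. So it holds whenever $x,y\notin\Lambda$. By Schur's test, this part of $k_{r}-k_{r'}$ defines an operator of norm at most $4N\ell C\varepsilon$.

The remaining part, where $x\in\Lambda$ or $y\in\Lambda$, is bounded by $2\|\varphi\|_{\infty}/T$. Its support has measure $O(T)$, since $w_{r}(x,s)$ and $w_{r'}(x,s)$ vanish for $s$ outside the compact set $\theta(\Omega)$. Its Hilbert--Schmidt norm is therefore $O(T^{-1/2})$, uniformly in $r$ and $r'$. As $\varepsilon$ was arbitrary, the proposition follows.
\end{proof}

\begin{prop}\label{prop:homotopy}
We have $[\tau]=[\omega]\otimes1_{A}$ in $KK^{1}(C^{*}(\R)\otimes A,A)$.
\end{prop}

\begin{proof}
Put $\Phi_{T}(S)=\Phi(\delta_{T}S\delta_{T}^{*})$, which is norm-continuous in $T$. Let $\cV_{T}\colon A\otimes L\to\cE$ be the contraction induced by the family $\sum_{j}m_{j}(a)V_{r_{j}(a),T}$. Write $\approx$ for equality up to a term tending to zero in norm as $T\to\infty$. We claim that, for $S,S'\in\cW$, $d\in A$ and $\xi,\eta\in A\otimes L$,
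\begin{gather}
\Phi_{T}(S)\Phi_{T}(S')\approx\Phi_{T}(SS'),\qquad[\alpha(d),\Phi_{T}(S)]\approx0,\label{eq:a1}\\
\langle\cV_{T}\xi,\cV_{T}\eta\rangle\approx\langle\xi,\eta\rangle,\quad
\Phi_{T}(S)\cV_{T}\xi\approx\cV_{T}S\xi,\quad
\alpha(d)\cV_{T}\xi\approx\cV_{T}d\xi,\label{eq:a2}
\end{gather}
and that, for $\xi,\eta\in L$,
\begin{equation}\label{eq:a3}
\Phi_{T}(|\xi\rangle\langle\eta|)\approx|\cV_{T}\xi\rangle\langle\cV_{T}\eta|.
\end{equation}

By $A$-linearity and continuity, we may assume that $\xi,\eta\in L$ and that $d$ is a function or a group element. By Proposition \ref{prop:key}, the averages $\Phi_{T}(S)(a)$ and $\cV_{T}(a)\xi$ may be replaced by $V_{r,T}SV_{r,T}^{*}$ and $V_{r,T}\xi$, where $r$ is any one point with $r_{-}=a$ in a fixed compact set. The error tends to zero uniformly in $a$. For a single isometry, the relations not involving $\alpha$ are identities. The relations involving $\alpha(f)$ hold exactly. Finally, by \eqref{eq:equiv}, $\alpha(\gamma)\Phi_{T}(S)\alpha(\gamma)^{*}$ and $(\alpha(\gamma)\cV_{T}\xi)\gamma^{-1}$ are averages of the same kind over the points $\gamma r_{j}(\gamma^{-1}a)$. These points have negative endpoint $a$ and range over a compact set, so Proposition \ref{prop:key} applies to them too. This proves the claim.

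We now attach $A\otimes L$ to $\cE$ at $T=\infty$. Let
\[
\cF=\bigl\{(\zeta,\xi)\in C_{b}([1,\infty),\cE)\times(A\otimes L)\;:\;\zeta(T)\approx\cV_{T}\xi\bigr\}.
\]
By the first relation in \eqref{eq:a2}, this is a Hilbert $C([1,\infty],A)$-module. It is the sum of $C_{0}([1,\infty),\cE)$ and the space of sections $\bar\xi=(T\mapsto\cV_{T}\xi,\ \xi)$. So it is countably generated, its fibre at $1$ is $\cE$, and its fibre at $\infty$ is $A\otimes L$. Moreover $K(\cF)$ contains
\[
\mathcal I=C_{0}([1,\infty),K(\cE)),
\]
the algebra of compact operators of the first summand. By the other two relations in \eqref{eq:a2}, the formulas
\[
\bar\Phi(S)(\zeta,\xi)=(T\mapsto\Phi_{T}(S)\zeta(T),\ S\xi),\qquad\bar\alpha(d)(\zeta,\xi)=(\alpha(d)\zeta,\ d\xi)
\]
define a $*$-preserving linear contraction $\bar\Phi\colon\cW\to B(\cF)$ and a homomorphism $\bar\alpha\colon A\to B(\cF)$.

By Proposition \ref{prop:lift}, the errors in \eqref{eq:a1} are compact for each $T$. Being norm-continuous in $T$, they lie in $\mathcal I$. Hence $\pi\bar\Phi$ is a homomorphism commuting with $\pi\bar\alpha(A)$. By \eqref{eq:a3}, $\bar\Phi(|\xi\rangle\langle\eta|)-|\bar\xi\rangle\langle\bar\eta|$ also lies in $\mathcal I$, so $\pi\bar\Phi$ vanishes on $K(L)$. Consequently
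\[
\varphi\otimes d\mapsto\pi\bigl(\bar\Phi(W(\varphi))\,\bar\alpha(d)\bigr)
\]
is an extension $C^{*}(\R)\otimes A\to Q(\cF)$. At $T=1$ it is $\tau$, by Proposition \ref{prop:lift}. At $T=\infty$ it is $\varphi\otimes d\mapsto\pi(d\otimes W(\varphi))$, whose class is $[\omega]\otimes1_{A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any flow space, Propositions \ref{prop:untwist} and \ref{prop:homotopy} and equation \eqref{eq:index} give
\[
\gamma_{A}=\dR\otimes_{C^{*}(\R)}[\tau]=\bigl(\dR\otimes_{C^{*}(\R)}[\omega]\bigr)\otimes1_{A}=1_{A}.
\]
The theorem follows by Lemma \ref{lem:flip}.
\end{proof}

\end{document}
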